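\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Sv}{S_{\vec{v}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\div}{\operatorname{div}}

\title[Ehrhard symmetrization characterizes Gaussians]{A short proof that Ehrhard symmetrization characterizes isotropic Gaussians}
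\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of McCurdy and Yeh: for $n\ge 2$, a non-negative weight $f\in L^1(\R^n)\cap W^{1,1}_{\loc}(\R^n)$ is an isotropic Gaussian exactly when none of its generalized Ehrhard symmetrizations increases weighted perimeter. We symmetrize the level sets of a nearly linear function in a direction nearly tangent to them. To first order, the perimeter inequality then says that the increments of $\nabla f/f$ along a line are parallel to that line, and this identifies $f$. The argument needs no isoperimetric sets, no compactness theorem for weighted $BV$ functions, and no product decomposition of the weight. We also include a direct proof of the classical fact that Gaussians satisfy the inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

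\section{Introduction}

McCurdy and Yeh \cite{MY} showed that, in dimensions $n\ge2$, the perimeter inequality for Ehrhard symmetrization singles out the isotropic Gaussians among all integrable Sobolev weights. The purpose of this paper is to derive their theorem, in its full generality, from a single linearization of that inequality.

Ehrhard \cite{Ehrhard} introduced his symmetrization as a counterpart of Steiner symmetrization for the standard Gaussian measure $\gamma_n$. It slices a set by parallel lines and replaces each slice by a half-line of the same mass. This operation does not increase Gaussian perimeter, which has made it a standard tool in Gaussian isoperimetry (see, for example, \cite{CFMP}\cite{GN}). The construction makes sense for any integrable weight, so one may ask which other weights share this property. On the line there are many, as the work of Bobkov \cite{Bobkov96} and of Bobkov and Houdr\'e \cite{BH} shows. In higher dimensions, Yeh \cite{Yeh} ruled out the anisotropic Gaussians. The case of positive weights in $C^1(\R^n)\cap W^{1,1}(\R^n)$, joint work with McCurdy, appears in the thesis \cite{YehThesis}. Finally, \cite{MY} answers the question in the following class.

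\begin{definition}[The class of measures]
We write $\mu\in\mathscr{W}(\R^n)$ if $\mu=f\mathcal{L}^n$ for a density $f\ge 0$ belonging to $L^1(\R^n)\cap W^{1,1}_{\loc}(\R^n)$.
\end{definition}

The distributional perimeter $\Per_\mu$ and the generalized Ehrhard symmetrization $\Sv$ are those of \cite{MY}. Both are recalled in Section \ref{s:prelim}.

\begin{theorem}[Main Theorem; McCurdy--Yeh \cite{MY}]\label{t:main}
For $n\ge2$ and $\mu=f\mathcal{L}^n\in\mathscr{W}(\R^n)$, the following are equivalent.
\begin{enumerate}
\item For each $\vec v\in\Sph$,
\begin{equation}\label{e:PS}
\Per_\mu(\Sv(E))\le \Per_\mu(E)\quad\text{for every measurable }E\subset\R^n.
\end{equation}
\item There are $0<c<\infty$, $0\le C<\infty$ and $a\in\R^n$ such that $f(x)=Ce^{-c|x-a|^2}$ almost everywhere.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) goes back to Ehrhard. For distributional perimeter it is Theorem 4.3 of \cite{CFMP}, from which it is quoted in \cite{MY}. We prove it in Appendix \hyperref[s:appendix]{A}, so that neither direction depends on an outside symmetrization or isoperimetric theorem. Our main concern is the other implication.

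\begin{theorem}[Isotropic Uniqueness]\label{t:unique}
Let $n\ge 2$. If $\mu=f\mathcal{L}^n\in\mathscr{W}(\R^n)$ satisfies \eqref{e:PS} in every direction, then $f$ has the form given in Theorem \ref{t:main} (2).
\end{theorem}

The only earlier proof of Theorem \ref{t:unique} known to us is the one in \cite{MY}. It develops approximation and compactness theorems for weighted $BV$ functions, and combines them with repeated symmetrization to show that half-spaces are isoperimetric. A volume-constrained first variation and a study of the zero set of $f$ then show that $f$ factors in every orthonormal frame. Finally, the factors are shown to be symmetric and are found by solving a functional equation. Our proof uses none of these intermediate results. It has three steps.

First, we linearize \eqref{e:PS} (Lemma \ref{l:linearized}). If $\vec u\perp\vec v$ is a unit vector, then $\vec u\cdot x$ is constant on the lines of symmetrization. Symmetrizing the level sets of $\vec u\cdot x+\varepsilon h$ therefore produces exactly $\vec u\cdot x+\varepsilon h^*$, where $h^*$ is the increasing rearrangement of $h$ along these lines. The terms of order $\varepsilon$ in \eqref{e:PS} give
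\[
\int (h-h^*)\,\partial_{\vec u}f\,dx\le 0 .
\]
This is the new ingredient. It is related to the first variation of isoperimetric half-spaces in \cite{Rosales}\cite{BCM}\cite{MY}, but it compares a set only with its own symmetral. Hence no minimality is needed and there is no volume constraint to restore. We bound the perimeter of the symmetral from below by testing with a constant vector field, a familiar calibration device (compare \cite{MR}, Section 3), so the regularity of the symmetral plays no role.

Second, we let $h$ be the indicator of a superlevel set of $\partial_{\vec u}f/f$, modified outside a bounded set. The argument of the bathtub principle (\cite{LL}, Theorem 1.14) shows that $\partial_{\vec u}f/f$ is non-decreasing in the direction $\vec v$. Since $\vec u$ may be replaced by $-\vec u$, it is constant in that direction (Lemma \ref{l:lines}).

Third, we let $\vec v$ vary and find that the increment of $\nabla f/f$ between two typical points is parallel to the segment joining them. This condition is well known in kinetic theory, where it describes the case of equality in the $H$-theorem for the Landau equation and forces $f$ to be Gaussian (see \cite{DV}\cite{BD}). We give the few lines of linear algebra that prove this in our setting.

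Section \ref{s:prelim} collects the definitions and two elementary lemmas. It also records a formula for $\Sv(E)$ from which measurability, obtained in \cite{MY} by approximation, can be read off. The first two steps occupy Section \ref{s:lines}, and the third is in Section \ref{s:proof}.

\section{Definitions and preliminaries}\label{s:prelim}

Throughout, $n\ge2$ and $\mu=f\mathcal{L}^n\in\mathscr{W}(\R^n)$. We write $\chi_E$ for the indicator of $E$ and $B_R$ for the open ball of radius $R$ about the origin. Fix finite Borel representatives of $f\ge0$ and $\nabla f$, and define the {\bf logarithmic gradient} by
\[
\xi:=\nabla f/f\ \text{ on }\{f>0\},\qquad \xi:=0\ \text{ on }\{f=0\}.
\]
The gradient of a Sobolev function vanishes almost everywhere on its zero set (\cite{EG}, Section 4.2.2). Therefore $\nabla f=\xi f$ almost everywhere in $\R^n$, and $\xi$ is $\mu$-integrable on bounded sets. This is all we need to know about the zeros of $f$.

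\subsection{Weighted perimeter}

For a $C^1$ vector field $\phi$, put $\div_\mu\phi:=\div\phi+\xi\cdot\phi$, so that $\div_\mu\phi\,d\mu=\div(f\phi)\,dx$. By the definition of the weak gradient,
\begin{equation}\label{e:parts}
\int g\,\div_\mu\phi\,d\mu=-\int\nabla g\cdot\phi\,d\mu\qquad\text{for }g\in C^1(\R^n),\ \phi\in C^1_c(\R^n;\R^n).
\end{equation}

\begin{definition}[Perimeter]
A {\bf test field} is a map $\phi\in C^1_c(\R^n;\R^n)$ with $|\phi|\le1$. The {\bf $\mu$-perimeter} of a measurable set $E$ is
\[
\Per_\mu(E):=\sup\left\{\int_E\div_\mu\phi\,d\mu:\ \phi\text{ is a test field}\right\}.
\]
\end{definition}

We shall use the classical coarea formula (\cite{EG}, Section 3.4): for smooth $g$ and Borel $k\ge0$,
\begin{equation}\label{e:coarea}
\int_\R\int_{\{g=s\}}k\,d\Haus\,ds=\int k\,|\nabla g|\,dx.
\end{equation}

\begin{lemma}[Smooth level sets]\label{l:level}
If $g\in C^\infty(\R^n)$ has no critical points, then for almost every $s\in\R$,
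\[
\Per_\mu(\{g>s\})\le\int_{\{g=s\}}f\,d\Haus.
\]
\end{lemma}

\begin{proof}
Choose smooth functions $f_j$ with $\norm{f_j-f}_{W^{1,1}(B_j)}\le2^{-j}$. Apply \eqref{e:coarea} to $k=\chi_{B_R}\sum_j|f_j-f|$ for each $R\in\mathbb{N}$. The right-hand side is finite, so for almost every $s$ we have $f_j\to f$ in $L^1(\Haus)$ on all bounded parts of $\{g=s\}$. For such $s$ and any test field $\phi$, the divergence theorem gives
\[
\int_{\{g>s\}}\div(f_j\phi)\,dx\le\int_{\{g=s\}\cap\spt\phi}|f_j|\,d\Haus.
\]
Let $j\to\infty$ and take the supremum over $\phi$.
\end{proof}

\subsection{Generalized Ehrhard symmetrization}

Given $\vec v\in\Sph$, we write $(y,t)$ for the point $y+t\vec v$, where $y\in\vec v^\perp$ and $t\in\R$. The {\bf mass} of the slice of $E$ over $y$ is
\[
m_E(y):=\int_\R\chi_E(y,t)f(y,t)\,dt.
\]

\begin{definition}[Symmetrization of sets]
The set $\Sv(E)$ is obtained by replacing the slice of $E$ over each $y$ by the largest half-line $\{t\ge\theta\}$, $\theta\in[-\infty,\infty]$, of mass $m_E(y)$. Since the mass of $\{t\ge\theta\}$ is continuous and non-increasing in $\theta$, this means that
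\begin{equation}\label{e:formula}
\Sv(E)=\left\{(y,t):\ \int_t^\infty f(y,t')\,dt'\le m_E(y)\right\}.
\end{equation}
\end{definition}

We disregard the null set of $y$ for which $f(y,\cdot)$ is not integrable or the slice of $E$ is not measurable. Changing the representative of $f$ also affects only a null set of $y$, and so has no effect on \eqref{e:PS}.

By Tonelli's theorem, both sides of the inequality in \eqref{e:formula} are measurable functions. Hence $\Sv(E)$ is measurable. Half-lines pointing in the same direction along a line are nested, so
\begin{equation}\label{e:sets}
\mu(\Sv(E))=\mu(E),\qquad \mu(\Sv(E)\Delta \Sv(F))=\int_{\vec v^\perp}|m_E-m_F|\,dy\le\mu(E\Delta F).
\end{equation}
Note also that $\Sv(\R^n)=\R^n$ and $\mu(\Sv(\emptyset))=0$.

\begin{definition}[Rearrangement of functions]
For a Borel function $h:\R^n\to[0,1]$, set
\[
h^*(x):=\int_0^1\chi_{\Sv(\{h>r\})}(x)\,dr.
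\]
For $R>0$, we call $h$ {\bf $R$-admissible} if $h=0$ on $\{t\le-R\}$, $h=1$ on $\{t\ge R\}$, and $h(y,\cdot)$ is non-decreasing whenever $|y|\ge R$. We denote by $Q_R$ the open cylinder $\{|y|<R,\ |t|<R\}$.
\end{definition}

The integrand defining $h^*$ is jointly measurable in $(x,r)$, again by \eqref{e:formula}, and $(\chi_E)^*=\chi_{\Sv(E)}$. Admissibility serves to confine $h-h^*$ to a bounded set, where $\xi$ is integrable.

\begin{lemma}\label{l:rearr}
Let $h,k:\R^n\to[0,1]$ be Borel functions.
\begin{enumerate}
\item $\norm{h^*-k^*}_{L^1(\mu)}\le\norm{h-k}_{L^1(\mu)}$.
\item If $h$ is $R$-admissible, then $h^*=h$ $\mu$-a.e.\ outside $Q_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{e:sets} to $\{h>r\}$ and $\{k>r\}$ and integrate over $r\in(0,1)$.

For (2), let $E=\{h>r\}$ with $0<r<1$. When $|y|\ge R$, the slice of $E$ is already an upper half-line, so it agrees with the slice of $\Sv(E)$ up to zero mass. When $|y|<R$, the slice of $E$ contains $[R,\infty)$ and is contained in $(-R,\infty)$. Comparing masses of half-lines, we see that the slice of $\Sv(E)$ satisfies the same inclusions up to zero mass. Thus $\chi_{\Sv(E)}=\chi_E$ $\mu$-a.e.\ outside $Q_R$, and we integrate in $r$.
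\end{proof}

\section{Transverse logarithmic derivatives are constant on lines}\label{s:lines}

In this section we fix one direction $\vec v$ for which \eqref{e:PS} holds. Our aim is to prove the following.

\begin{lemma}\label{l:lines}
There is a $\mu$-null set $N_{\vec v}$ such that
\[
\xi(x+\rho\vec v)-\xi(x)\in\R\vec v\qquad\text{whenever }\rho>0\text{ and }x,\,x+\rho\vec v\notin N_{\vec v}.
\]
\end{lemma}

The hypothesis \eqref{e:PS} enters only through the next lemma.

\begin{lemma}[The linearized inequality]\label{l:linearized}
If $\vec u\perp\vec v$ is a unit vector and $h$ is $R$-admissible, then
\begin{equation}\label{e:linearized}
\int(h-h^*)\,\vec u\cdot\xi\,d\mu\le0.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1}: Suppose that $h$ is smooth with bounded gradient. For small $\varepsilon>0$, the function
\[
g(x):=\vec u\cdot x+\varepsilon h(x)
\]
has no critical points. Choose $\zeta\in C^1_c(\R^n;[0,1])$ with $\zeta=1$ on $Q_R$, and let $\phi:=-\zeta\vec u$. By the definition of perimeter, \eqref{e:PS} and Lemma \ref{l:level}, for almost every $s$ we have
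\begin{equation}\label{e:chain}
\int_{\Sv(\{g>s\})}\div_\mu\phi\,d\mu\le\Per_\mu(\{g>s\})\le\int_{\{g=s\}}f\,d\Haus.
\end{equation}

We integrate \eqref{e:chain} over $|s|<L$, where $L>\varepsilon+\max_{\spt\phi}|x|$. Since $\vec u\cdot x$ is constant on lines parallel to $\vec v$,
\[
x\in \Sv(\{g>s\})\iff x\in \Sv(\{h>r\}),\qquad\text{where } r=\frac{s-\vec u\cdot x}{\varepsilon}.
\]
The set $\{h>r\}$ is all of $\R^n$ for $r<0$ and is empty for $r\ge1$. Hence, for $x\in\spt\phi$ outside the $\mu$-null set $\Sv(\emptyset)$,
\[
\int_{-L}^L\chi_{\Sv(\{g>s\})}(x)\,ds=L+\vec u\cdot x+\varepsilon h^*(x)=L+g(x)-\varepsilon\big(h(x)-h^*(x)\big).
\]
Fubini's theorem and \eqref{e:coarea} now yield
\[
\int(L+g)\div_\mu\phi\,d\mu-\varepsilon\int(h-h^*)\div_\mu\phi\,d\mu\le\int|\nabla g|\,d\mu.
\]
By \eqref{e:parts}, the first integral equals $\int\zeta\,\vec u\cdot\nabla g\,d\mu$. By Lemma \ref{l:rearr} (2), only $Q_R$ contributes to the second, and there $\div_\mu\phi=-\vec u\cdot\xi$. As $\mu$ is finite and $\nabla g$ is bounded, we may let $\zeta\to1$ pointwise to obtain
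\[
\varepsilon\int(h-h^*)\,\vec u\cdot\xi\,d\mu\le\int\big(|\nabla g|-\vec u\cdot\nabla g\big)\,d\mu.
\]
The right-hand side is of second order in $\varepsilon$, because
\[
|\nabla g|-\vec u\cdot\nabla g\le\frac{1+|\nabla g|^2}{2}-\vec u\cdot\nabla g=\frac{|\nabla g-\vec u|^2}{2}=\frac{\varepsilon^2}{2}|\nabla h|^2.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ proves \eqref{e:linearized}.

\noindent{\bf Step 2}: For general $h$, let $h_j$ be its standard mollification at scale $1/j$. Each $h_j$ is smooth, has bounded gradient, and is $(R+1)$-admissible, so Step 1 applies to it. We have $h_j\to h$ almost everywhere, and therefore in $L^1(\mu)$. By Lemma \ref{l:rearr} (1), $h_j^*\to h^*$ $\mu$-a.e.\ along a subsequence. By Lemma \ref{l:rearr} (2), the integrands $(h_j-h_j^*)\,\vec u\cdot\xi$ are dominated by $\chi_{Q_{R+1}}|\xi|\in L^1(\mu)$. Thus \eqref{e:linearized} passes to the limit.
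\end{proof}

\subsection{Proof of Lemma \ref{l:lines}}
Fix a unit vector $\vec u\perp\vec v$ and put $w:=\vec u\cdot\xi$. For $\lambda\in\mathbb{Q}$ and $R\in\mathbb{N}$, let
\[
E=E_{\lambda,R}:=\big(\{w>\lambda\}\cap Q_R\big)\cup\{t\ge R\}.
\]
The function $\chi_E$ is $R$-admissible. Since $\mu(\Sv(E))=\mu(E)$, Lemma \ref{l:linearized} gives
\[
\int\big(\chi_E-\chi_{\Sv(E)}\big)(w-\lambda)\,d\mu\le0.
\]
Outside $Q_R$, the two sets agree $\mu$-a.e. Inside $Q_R$, the integrand is non-negative, and it is strictly positive on $E\setminus \Sv(E)$. Hence $\mu(E\setminus \Sv(E))=0$. The two sets have equal measure, so $\mu(E\Delta \Sv(E))=0$.

Let $N$ be the union of the countably many $\mu$-null sets $E_{\lambda,R}\Delta \Sv(E_{\lambda,R})$. Suppose that $x$ and $z=x+\rho\vec v$ lie outside $N$, with $\rho>0$, and take $R$ so large that $x,z\in Q_R$. For every rational $\lambda$,
\[
w(x)>\lambda\implies x\in \Sv(E_{\lambda,R})\implies z\in \Sv(E_{\lambda,R})\implies w(z)>\lambda.
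\]
It follows that $\vec u\cdot(\xi(z)-\xi(x))\ge0$. Apply this to the vectors $\pm\vec u_1,\dots,\pm\vec u_{n-1}$, where $\{\vec u_i\}$ is an orthonormal basis of $\vec v^\perp$, and let $N_{\vec v}$ be the union of the resulting null sets. \qed

\section{Proof of Theorem \ref{t:unique}}\label{s:proof}

If $\mu=0$ we take $C=0$, so assume that $\mu\ne0$.

\noindent{\bf Step 1}: We claim that the Borel set
\[
Z:=\{(x,z)\in\R^n\times\R^n:\ \xi(z)-\xi(x)\notin\R(z-x)\}
\]
is $(\mu\times\mu)$-null. Using polar coordinates for $z-x$, we have
\[
(\mu\times\mu)(Z)=\int_{\Sph}\int_0^\infty\left(\int\chi_Z(x,x+\rho\vec v)f(x)f(x+\rho\vec v)\,dx\right)\rho^{n-1}\,d\rho\,d\Haus(\vec v).
\]
By Lemma \ref{l:lines}, the innermost integrand vanishes unless $x$ or $x+\rho\vec v$ belongs to $N_{\vec v}\cap\{f>0\}$. This set has Lebesgue measure zero, which proves the claim.

\noindent{\bf Step 2}: By Fubini's theorem, the section $Z_p:=\{x:(p,x)\in Z\}$ is $\mu$-null for $\mu$-a.e.\ $p$. Choose one such point $p$, and then another such point $q\ne p$ with $q\notin Z_p$. Then $\xi(q)-\xi(p)=-2c(q-p)$ for some $c\in\R$. In other words, $\xi(x)+2cx$ takes the same value $b\in\R^n$ at $p$ and at $q$. For $x\notin Z_p\cup Z_q$, it follows that
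\[
\xi(x)+2cx-b\in\R(x-p)\cap\R(x-q).
\]
This intersection is $\{0\}$ unless $x$ lies on the line through $p$ and $q$. That line is $\mu$-null because $n\ge2$. Thus $\xi(x)=b-2cx$ for $\mu$-a.e.\ $x$.

\noindent{\bf Step 3}: We now have $\nabla f=\xi f=(b-2cx)f$ almost everywhere in $\R^n$. Therefore the function $e^{c|x|^2-b\cdot x}f\in W^{1,1}_{\loc}(\R^n)$ has zero weak gradient, and it equals a constant almost everywhere. The constant is positive since $\mu\ne0$, and then $f\in L^1(\R^n)$ forces $c>0$. Completing the square gives $f(x)=Ce^{-c|x-a|^2}$ with $a=b/(2c)$. \qed

\begin{remark}
The proof uses less than Theorem \ref{t:unique} assumes. It suffices to know the inequality in \eqref{e:PS} for almost every $\vec v$, and only for the sets $\{g>s\}$ of Lemma \ref{l:linearized}. These are bounded by smooth graphs whose slope may be taken as small as we like.
\end{remark}

\section{Appendix A: Gaussians satisfy the inequality}\label{s:appendix}

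Here we prove the known implication (2)$\Rightarrow$(1) of Theorem \ref{t:main}. The scheme is the customary one: the perimeter of a symmetral is expressed through Bobkov's functional \cite{Bobkov97}, as in \cite{CFMP} and \cite{GN}, and is then estimated line by line. We smooth the set first, which avoids the structure theory of sets of finite perimeter.

Let $\Phi(t):=\gamma_1((-\infty,t])$ and $I:=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Then $I(p)=I(1-p)$, and $I$ is concave because $I'=-\Phi^{-1}$. We need only the following crude relative of Bobkov's inequality on the line.

\begin{lemma}\label{l:1D}
Let $h\in C^1(\R;(0,1))$ have bounded derivative, and set $m:=\int h\,d\gamma_1$ and $\delta:=\int h(1-h)\,d\gamma_1$. Then
\[
I(m)\le\int|h'|\,d\gamma_1+\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Put $\sigma:=m(1-m)$ and
\[
K(t):=\int_{-\infty}^t(h-m)\,d\gamma_1=\int_t^\infty(m-h)\,d\gamma_1.
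\]
Write $p=\Phi(t)$. The bounds $0<h<1$ and the concavity of $I$ give
\[
K(t)\le\min\{(1-m)p,\ m(1-p)\}=\sigma\min\left\{\frac pm,\frac{1-p}{1-m}\right\}\le\sigma\frac{I(p)}{I(m)}=\frac{\sigma}{I(m)}\Phi'(t).
\]
Replacing $h$ by $1-h$ gives the same bound for $-K$. Integrating by parts,
\[
\sigma-\delta=\int h(h-m)\,d\gamma_1=-\int h'K\,dt\le\frac{\sigma}{I(m)}\int|h'|\,d\gamma_1.
\]
Thus $I(m)\le\int|h'|\,d\gamma_1+I(m)\delta/\sigma$. By the Cauchy--Schwarz inequality,
\[
I(m)=\int t\,\big(m-\chi_{\{\Phi\le m\}}(t)\big)\,d\gamma_1(t)\le\sqrt\sigma.
\]
Also $\delta\le\sigma$, since $\sigma-\delta$ is the variance of $h$. Hence $I(m)\delta/\sigma\le\sqrt\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
In view of Theorem \ref{t:unique}, it remains to show that (2) implies (1). The case $C=0$ is trivial. Similarities of $\R^n$ and multiplication of $f$ by a positive constant commute with symmetrization, and they multiply all perimeters by one factor. So we may assume that $\mu=\gamma_n$ and $\vec v=\vec e_n$, in which case $\div_\mu\phi=\div\phi-x\cdot\phi$. We may also assume that $0<\mu(E)<1$, since otherwise both perimeters vanish.

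\noindent{\bf Step 1}: For $\tau>0$, consider the Ornstein--Uhlenbeck operator
\[
P_\tau k(x):=\int k\big(e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,z\big)\,d\mu(z).
\]
It is symmetric on $L^2(\mu)$, and $P_\tau k\to k$ in $L^1(\mu)$ as $\tau\to0$ for $k\in L^1(\mu)$ (\cite{Bogachev}, Section 1.4). The function $h:=P_\tau\chi_E$ is a rescaled Gaussian convolution of $\chi_E$. Hence it is smooth, has bounded derivatives, and takes values in $(0,1)$.

For a test field $\phi$, integration by parts in $z$ gives $P_\tau(\div_\mu\phi)=e^{-\tau}\div_\mu(P_\tau\phi)$. Therefore
\[
-\int\nabla h\cdot\phi\,d\mu=\int_EP_\tau(\div_\mu\phi)\,d\mu=e^{-\tau}\int_E\div_\mu(P_\tau\phi)\,d\mu\le\Per_\mu(E).
\]
To justify the last inequality, take $\zeta\in C_c^1(\R^n;[0,1])$ equal to $1$ near the origin, use the test fields $\zeta(x/j)P_\tau\phi(x)$, and let $j\to\infty$. This is permitted because $|P_\tau\phi|\le1$ and $\div_\mu(P_\tau\phi)$ is bounded. Taking the supremum over $\phi$, we find
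\begin{equation}\label{e:smoothing}
\int|\nabla h|\,d\mu\le\Per_\mu(E).
\end{equation}

\noindent{\bf Step 2}: Let $m(y)$ and $\delta(y)$ be the quantities of Lemma \ref{l:1D} for the function $h(y,\cdot)$, and set
\[
G_\tau:=\{(y,t):\ t\ge\theta(y)\},\qquad\theta:=-\Phi^{-1}(m).
\]
The function $\theta$ is smooth, with $\Phi'(\theta)=I(m)$ and $\nabla\theta=-\nabla m/I(m)$. By the divergence theorem,
\[
\Per_\mu(G_\tau)\le\int\Phi'(\theta)\sqrt{1+|\nabla\theta|^2}\,d\gamma_{n-1}=\int\sqrt{I(m)^2+|\nabla m|^2}\,d\gamma_{n-1}.
\]
For each $y$ we have $|\nabla m|\le\int|\nabla_yh|\,d\gamma_1$, and Lemma \ref{l:1D} gives $I(m)\le\int|\partial_th|\,d\gamma_1+\sqrt\delta$. The triangle inequality for $\R^2$-valued integrals then gives
\[
\sqrt{I(m)^2+|\nabla m|^2}\le\int|\nabla h|\,d\gamma_1+\sqrt\delta.
\]
Integrate in $y$. Using \eqref{e:smoothing}, the Cauchy--Schwarz inequality and $h(1-h)\le|h-\chi_E|$, we obtain
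\begin{equation}\label{e:G}
\Per_\mu(G_\tau)\le\Per_\mu(E)+\norm{P_\tau\chi_E-\chi_E}_{L^1(\mu)}^{1/2}.
\end{equation}

\noindent{\bf Step 3}: The slices of $G_\tau$ and $\Sv(E)$ over $y$ are upper half-lines whose $\gamma_1$-measures are $\int h(y,\cdot)\,d\gamma_1$ and $\int\chi_E(y,\cdot)\,d\gamma_1$, respectively. Hence
\[
\mu(G_\tau\Delta \Sv(E))\le\norm{P_\tau\chi_E-\chi_E}_{L^1(\mu)}\to0\qquad\text{as }\tau\to0.
\]
For each test field $\phi$, the function $\div_\mu\phi$ is bounded, so \eqref{e:G} yields
\[
\int_{\Sv(E)}\div_\mu\phi\,d\mu=\lim_{\tau\to0}\int_{G_\tau}\div_\mu\phi\,d\mu\le\Per_\mu(E).
\]
Taking the supremum over $\phi$ proves \eqref{e:PS}. \qed

\end{document}
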